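\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\Qb}{\overline{\Q}}\newcommand{\p}{\mathfrak p}\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\GSp}{\mathrm{GSp}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\OO}{\mathrm O}\newcommand{\UU}{\mathrm U}
\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Rationality of theta lifts and the Deligne periods of Spin motives}
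\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Siegel eigenform contributes a Spin motive to the cohomology of a Siegel variety and a standard motive to the cohomology of an orthogonal Shimura variety. In every genus, for forms of general type and sufficiently regular weight, we express the quadratic periods of the second through those of the first, as the Tate conjecture predicts. In genus $3$, level one and balanced weight, we deduce Deligne's conjecture, up to algebraic factors, for the direct sum of the two motives. The main tool is a realization of the theta kernel as a coherent cohomology class. We use it to show that theta lifts of nonholomorphic cusp forms preserve de Rham rationality.
\end{abstract}
\maketitle

\section{Introduction}

We prove period relations between the Spin motive and the standard motive of a Siegel eigenform, and we apply them to Deligne's conjecture.

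\subsection{Context and relevance}

Let $F$ be a Siegel eigenform of genus $3$ and scalar weight. Eischen, Rosso and Shah \cite{ERS} showed that critical values of its Spin $L$-function are algebraic multiples of a power of $\pi$ times $\langle F,F\rangle$. Deligne's conjecture \cite{Del} asks for more: the transcendental factor should be a determinant of periods of a motive.

The natural motive lies in $H^6$ of the Siegel sixfold, and its Deligne period involves four Hodge lines. One is spanned by $F$. The other three are spanned by nonholomorphic cusp forms, about which the integral representation says nothing. The standard $L$-function presents the same difficulty. The appendix of \cite{ERS} observes that Deligne's conjecture would force the two motives to have the same period. We obtain a relation between these periods without assuming that conjecture.

Write $x\sim y$ if $x\in\Qb^\times y$. Let $F$ be a Siegel cusp form of genus $g\ge2$, any level and weight $k=(k_1,\dots,k_g)$, generating an irreducible representation $\sigma_0$ of $\Sp_{2g}(\A)$. Put $a_j=k_j-j$, $|k|=\sum k_j$ and $d=g(g+1)/2$.

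\begin{cond}\label{cond}
The standard transfer $\Pi$ of $\sigma_0$ to $\GL_{2g+1}$ is cuspidal. Moreover $a_j-a_{j+1}\ge2g$ for $j<g$, and $a_g\ge g+1$.
\end{cond}

For $1\le i\le g$, let $\sigma_i$ be the cuspidal representation with the same finite part $\sigma_f$ as $\sigma_0$, and with $a_i$ replaced by $-a_i$ in the Harish-Chandra parameter. Each $\sigma_i$ spans a Hodge piece of the middle cohomology of the Siegel variety. Its \emph{quadratic period} $Q_i$ is the Petersson norm of a de Rham rational class in that piece (Section \ref{sec:Q}). If $F$ has algebraic Fourier coefficients, then $Q_0\sim\pi^{|k|-d}\langle F,F\rangle$ for the classical Petersson product.

Fix a quadratic character $\chi$ with $\chi(-1)=(-1)^{g+1}$, ramified at some prime $p_0$ where $\Pi$ is unramified. In Section \ref{sec:N} we cut out the \emph{standard motive} $N$ of $\Pi\otimes\chi$ from a Shimura variety of signature $(2g,2)$. It has weight $0$, rank $2g+1$, and Hodge types $(\pm a_i,\mp a_i)$ and $(0,0)$. Throughout, a motive is a system of realizations cut out of cohomology by Hecke operators.

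\begin{thm}[Period relations]\label{thm:periods}
Assume Condition \ref{cond}. For $1\le i\le g$, the quadratic period of $N$ in Hodge type $(a_i,-a_i)$ is $\sim Q_0/Q_i$. Consequently Deligne's periods satisfy
\[
c^\pm(N)^2\sim \frac{Q_0^{\,g}}{Q_1\cdots Q_g},\qquad\text{where}\qquad Q_0\sim\pi^{-g-1}L(1,\Pi\otimes\chi).
\]
\end{thm}

Now let $g=3$ and let $F$ have level one. Let $M$ be its \emph{Spin motive} in $H^6$ of the Siegel sixfold, twisted to have weight $0$. Put $e=(a_2+a_3-a_1)/2$. If $e>0$, the critical points of $M$ are the integers $1-e\le m\le e$.

\begin{thm}[Deligne's conjecture for the sum of the two motives]\label{thm:deligne}
Let $F$ have genus $3$ and level one. Assume Condition \ref{cond} and $e\ge5$. Then $c^\pm(M)\,c^\pm(N)\sim Q_0^2$ for all choices of signs, and for every critical $m$,
\[
L(m,F,\Spin)\,L(1,\Pi\otimes\chi)\sim c^+\bigl(M(m)\oplus N(1)\bigr).
\]
\end{thm}

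No undetermined archimedean constant occurs, and no nonvanishing of central values is assumed. We also obtain a converse to the observation in \cite{ERS}.

\begin{cor}\label{cor}
In the situation of Theorem \ref{thm:deligne}, the following are equivalent:
\begin{enumerate}
\item $L(m,F,\Spin)\sim c^+(M(m))$ for one, or for every, critical $m$;
\item $L(1,\Pi\otimes\chi)\sim c^+(N(1))$;
\item $c^+(M)\sim c^+(N)$.
\end{enumerate}
For $F$ of genus $2$ and level one meeting Condition \ref{cond}, statement \textup{(2)} holds.
\end{cor}

\subsection{Connections with conjectures}

The standard representation of $\Spin_{2g+1}$ occurs in $\mathrm{End}(\Spin)$, and its $i$th weight is the difference of the two spin weights indexed above by $0$ and $i$. The Tate conjecture predicts an algebraic cycle inducing this inclusion, and Theorem \ref{thm:periods} is the relation among quadratic periods that such a cycle would give. Relations of this kind underlie Yoshida's conjectures \cite{Yos}. We do not construct the cycle.

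\subsection{The approach in this paper}

We write down a $\bar\partial$-closed theta form $\Theta$ of degree $g$ on the product of a Siegel variety and an orthogonal Shimura variety. The central result, Theorem \ref{thm:theta}, says that the lift defined by $\Theta$ carries rational classes in higher coherent cohomology to rational classes.

The form $\Theta$ is multiplicative under splittings of both the symplectic space and the quadratic space. This reduces the problem to residues along special divisors and to theta series of a negative definite plane. The Rallis inner product formula then gives Theorem \ref{thm:periods}.

\subsubsection{Organization of the paper}
Section \ref{sec:setting} fixes rational structures. Section \ref{sec:theta} constructs $\Theta$ and proves Theorem \ref{thm:theta}. Sections \ref{sec:periods} and \ref{sec:deligne} prove Theorems \ref{thm:periods} and \ref{thm:deligne}. Appendix \ref{app} treats an archimedean integral.

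\subsubsection{Directions not pursued here}
We do not prove Deligne's conjecture for $M$ alone. Our results reduce it, up to algebraic factors, to the single relation $Q_1Q_2Q_3\sim Q_0$. We also do not prove Galois equivariance. The regularity in Condition \ref{cond} is needed for Lemma \ref{lem:restrict}, and it excludes the scalar weights of \cite{ERS}. We use Arthur's classification \cite{Art}, whose status is discussed in the introduction of \cite{CG}.

\subsection{Relation to other developments}

The use of theta lifts to compare periods goes back to Shimura. It was developed for coherent cohomology by Harris--Kudla \cite{HK} and Harris \cite{H3}. For unitary groups, Grobner--Harris--Lin \cite{GHL} derive period relations from the Ichino--Ikeda formula, up to an archimedean constant studied in \cite{Jan}. We do not use such a formula; see \cite{MW} for recent work towards one for orthogonal groups.

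Our form $\Theta$ is modeled on the forms of Kudla--Millson and Funke--Millson \cite{KM,FM}, which yield holomorphic Siegel forms. The new feature is that $\Theta$ carries differentials on both factors. Testing rationality by restriction is an idea of Harris and Harris--Li \cite{H4,HL}. The positivity argument is due to Li \cite{Li}.

\section{Our setting}\label{sec:setting}

``Rational'' means defined over $\Qb\subset\C$. We give $[H]=H(\Q)\backslash H(\A)$ total mass one.

\subsection{Coherent cohomology}\label{sec:coh}

Let $H$ be $\Sp_{2g}$, or $\OO(V)$ with $V$ of signature $(n,2)$, or a product of such groups. Let $K\subset H(\R)$ be the stabilizer of a CM point, so that $K=\UU(g)$ or $\OO(n)\times\SO(2)$. The decomposition $\mathfrak h_\C=\p^-\oplus\mathfrak k_\C\oplus\p^+$ is defined over $\Qb$. A representation $U$ of $K$ over $\Qb$ defines an automorphic bundle $[U]$, whose $(0,q)$-forms are
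\[
\Hom_K\bigl(\wedge^q\p^-\otimes U,\ C^\infty([H])\bigr).
\]

These bundles have canonical models over $\Qb$ \cite{H1}. We normalize them so that the flat bundles have weight zero. For $\Sp_{2g}$, this means dividing $H^1_{\mathrm{dR}}$ of the universal abelian variety by $(2\pi\ii)^{1/2}$. We use two consequences.
\begin{itemize}
\item[(N1)] A holomorphic Siegel form of weight $k$ is rational if and only if its Fourier coefficients lie in $\pi^{|k|/2}\Qb$.
\item[(N2)] The weight one character of $\SO(2)\subset\OO(n,2)$ gives the Hodge line bundle. At the CM point given by a rational splitting $V=V_+\oplus V_-$, its rational vectors lie in $(\Omega^2/\pi)V_{\Qb}$. Here $\Omega$ is a period of an elliptic curve over $\Qb$ with CM by the field attached to $V_-$.
\end{itemize}
For (N2), the Kuga--Satake construction identifies this line with $\Hom(H^{0,1},H^{1,0})$ of the curve.

Write $H^q(H,U)$ and $H^q_c(H,U)$ for the cohomology of the canonical and subcanonical extensions of $[U]$, in the limit over levels. Let $H^q_!$ be the image of $H_c^q$ in $H^q$. Put $D=\dim\p^+$ and $U^\dagger=U^\vee\otimes\wedge^D\p^+$. We use the following facts from \cite{H2}.
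\begin{itemize}
\item[(C1)] Slowly increasing forms compute $H^q$, and rapidly decreasing forms compute $H^q_c$. Cup products, pullbacks to sub-Shimura varieties and the action of $H(\A_f)$ preserve rationality.
\item[(C2)] Integration over $[H]$ is a rational perfect pairing of $H^q(H,U)$ with $H_c^{D-q}(H,U^\dagger)$. Indeed, the algebraic trace is $(2\pi\ii)^{-D}\int$, and the volume of the variety for an algebraic invariant form is $\sim\pi^D$.
\item[(C3)] Suppose that the lowest weight module with lowest $K$-type $U$ has the infinitesimal character of a finite-dimensional representation of regular highest weight. Then
\[
H^q_!(H,U)=\bigoplus_\sigma\Hom_K(\wedge^q\p^-\otimes U,\sigma),
\]
summed over the cuspidal representations with that infinitesimal character.
\end{itemize}
For (C3) one also uses that unitary representations with such an infinitesimal character are discrete series \cite{SR}. By Schmid's theorem, an irreducible $U$ picks out one discrete series of the identity component and one degree $q$. The cocycle is the projection onto the minimal $K$-type.

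\subsection{Quadratic periods}\label{sec:Q}

Suppose that the $\sigma_f$-isotypic part of $H^q_!(H,U)$ is irreducible. By Schur's lemma, the Petersson products of its rational classes lie in $Q(\sigma)\Qb$ for a single $Q(\sigma)>0$. Complex conjugation carries this space to its Serre dual, so (C2) gives
\begin{equation}\label{eq:dual}
Q(\bar\sigma)\sim Q(\sigma)^{-1}.
\end{equation}

Assume Condition \ref{cond} from now on. By \cite{Art}, each of the $2^g$ discrete series with infinitesimal character $(a_1,\dots,a_g)$ occurs with $\sigma_f$ exactly once in the cuspidal spectrum. All local components are tempered \cite{Car}. We put $Q_i=Q(\sigma_i)$.

\begin{lem}\label{lem:proj}
The generalized eigenspaces for the Hecke eigenvalues of $F$ in $H^q(\Sp_{2g},U)$ and $H^q_c(\Sp_{2g},U)$ consist of cuspidal classes. At each level they are cut out by a Hecke operator with algebraic coefficients.
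\end{lem}
\begin{proof}
Automorphic forms compute $H^q$ \cite{Su}. The eigenvalues of the Eisenstein part transfer to noncuspidal isobaric representations of $\GL_{2g+1}$, so they differ from those of $\Pi$. The statement for $H^q_c$ follows by duality. The projector is rational because the Hecke action is.
\end{proof}

Fix $1\le i\le g$ and put $r=g-i+1$. Let $b_1>\dots>b_{g-1}$ be the $a_j$ with $j\ne i$. The Harish-Chandra parameter of $\sigma_i$ is $(b_1,\dots,b_{g-1},-a_i)$. It contributes to $H^r(\Sp_{2g},U_W)$, where $U_W$ has highest weight
\begin{equation}\label{eq:UW}
(b_1+1,\ \dots,\ b_{g-1}+g-1,\ g-a_i).
\end{equation}
Let $B_{jk}\in\p^-$ be a vector for the root $-\epsilon_j-\epsilon_k$. The cocycle sends the product of $B_{ig}\wedge\dots\wedge B_{gg}$ and the highest weight vector of $U_W$ to the highest weight vector of the minimal $K$-type. Its weight $\Lambda$ is given by
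\begin{equation}\label{eq:Lambda}
\Lambda_j=b_j+j\quad(j<i),\qquad \Lambda_j=b_j+j-1\quad(i\le j<g),\qquad \Lambda_g=i-2-a_i .
\end{equation}

\subsection{Positivity}\label{sec:pos}

Let a real reductive group with maximal compact subgroup $K$ act unitarily. Call an irreducible $K$-subspace \emph{positive} if the compression of $\exp X$ to it is positive definite for every $X\in\p_\R$. The minimal $K$-type of a discrete series is positive, by Flensted-Jensen's formula \cite{Li,Sun}. Positivity passes to constituents of tensor products and of restrictions to subgroups stable under the Cartan involution.

Suppose that $v$ and $v'$ are nonzero vectors corresponding under an isomorphism of positive $K$-types in two representations. Then
\begin{equation}\label{eq:pos}
\int\langle hv,v\rangle\,\overline{\langle hv',v'\rangle}\,dh>0
\end{equation}
whenever the integral converges absolutely. Indeed, averaging over $K\times K$ turns the integrand into a positive multiple of the trace of a product of two positive operators.

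\subsection{Deligne's periods}

Let $X$ be a motive over $\Q$ of weight zero, with coefficients in a subfield of $\Qb$. Suppose that it has a nondegenerate symmetric pairing and Hodge numbers at most one. If $X^{p,-p}\neq0$, choose $\omega_p\in X^{p,-p}$ with nonzero rational image in $\mathrm{gr}^pX_{\mathrm{dR}}$. The \emph{quadratic period} of $X$ in this type is $q_p=\langle\omega_p,F_\infty\omega_p\rangle$.

\begin{lem}\label{lem:deligne}
We have $c^\pm(X)^2\sim\prod_{p>0}q_p$. Suppose that $X$ is a Tate twist of a Hecke-isotypic piece of middle interior cohomology, and that $X^{p,-p}$ comes from $\sigma$. Then $q_p\sim Q(\sigma)$.
\end{lem}
\begin{proof}
Choose a sign $\varepsilon$ with $\dim X_B^\varepsilon=\dim \mathrm{Fil}^1$. Both signs qualify if the rank is even. Since $X_{\mathrm{dR}}/\mathrm{Fil}^0$ is dual to $\mathrm{Fil}^1$, the period $c^\varepsilon$ is the determinant of the pairing of $X_B^\varepsilon$ with a rational basis of $\mathrm{Fil}^1$. A unipotent change replaces that basis by the $\omega_p$ with $p>0$.

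The projections $\frac12(\omega_p+\varepsilon F_\infty\omega_p)$ have diagonal Gram matrix with entries $\varepsilon q_p/2$. Hence $(c^\varepsilon)^2\sim\prod_{p>0} q_p$. In odd rank, duality gives $c^{-\varepsilon}\sim\delta(X)c^\varepsilon$ \cite[\S5.1]{Del}. Here $\delta(X)$, the determinant of the full comparison isomorphism, is algebraic because that isomorphism preserves the pairing.

For the second statement, the BGG complex identifies $\mathrm{gr}^p$ rationally with coherent cohomology \cite{FC,HZ}. The involution $F_\infty$ is the composite of Betti conjugation and de Rham conjugation. The latter preserves Hodge types and rationality. So $q_p$ is a nonzero Petersson product of two rational classes, normalized as in (C2).
\end{proof}

\section{Theta classes}\label{sec:theta}

\subsection{Definition of the theta class}

Let $V$ have signature $(n,2)$ with $n$ even. In this subsection $g\geq1$ is arbitrary. Choose orthonormal coordinates over $\Qb\cap\R$ adapted to a rational splitting $V_+\oplus V_-$. For $v=(v_{\alpha j})\in V(\R)^g$, put
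\[
t_{\alpha j}=\sqrt{2\pi}\,v_{\alpha j}\quad(\alpha\le n),\qquad u_j=\sqrt\pi\,(v_{n+1,j}+\ii\, v_{n+2,j}).
\]
The Gaussian is $\phi_0=\exp(-\frac12\sum t_{\alpha j}^2-\sum|u_j|^2)$. Apply to it polynomials in the commuting operators
\[
z_{\alpha j}=\frac{t_{\alpha j}-\partial_{t_{\alpha j}}}{\sqrt2},\qquad x_j=\frac{\bar u_j-\partial_{u_j}}{\sqrt2},\qquad y_j=\frac{u_j-\partial_{\bar u_j}}{\sqrt2}.
\]
This gives the Fock model $\mathcal P=\Qb[z,x,y]$ of the Weil representation $\omega$. The spaces $\p^-$ of $\OO(V)$ and $\Sp_{2g}$ have algebraic bases acting by
\begin{align*}
A_\alpha&=\sum_j(t_{\alpha j}\partial_{\bar u_j}+u_j\partial_{t_{\alpha j}})=\sum_j(\partial_{z_{\alpha j}}\partial_{x_j}-z_{\alpha j}y_j),\\
B_{jk}&=\sum_\alpha\partial_{z_{\alpha j}}\partial_{z_{\alpha k}}-x_jy_k-x_ky_j .
\end{align*}
Write $\bar\partial=\sum\zeta_\alpha A_\alpha+\frac12\sum\tau_{jk}B_{jk}$, with dual one-forms $\zeta_\alpha$ and $\tau_{jk}=\tau_{kj}$. Then
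\[
\bar\partial=\nabla-\sum_jy_j\xi_j,\qquad \xi_j=\sum_\alpha z_{\alpha j}\zeta_\alpha+\sum_kx_k\tau_{jk},
\]
where $\nabla$ collects the second derivatives. Let $\mathcal H$ be the space of polynomials $P(z,x)$ with $\nabla P=0$. For $P\in\mathcal H$, put
\[
\phi_P=P\cdot\xi_1\wedge\dots\wedge\xi_g .
\]

\begin{lem}
The form $\phi_P$ is $\bar\partial$-closed.
\end{lem}
\begin{proof}
Each $\xi_j$ kills it. The coefficient of $y_j$ in $\bar\partial^2=0$ shows that $\nabla$ anticommutes with $\xi_j$. Hence $\nabla\phi_P=\pm\xi_1\wedge\dots\wedge\xi_g\wedge\nabla P=0$.
\end{proof}

Since $\sum y_j\xi_j$ is $K$-invariant, $\xi_1\wedge\dots\wedge\xi_g$ transforms by a character. We let $K$ act on $\mathcal H$ so that $P\mapsto\phi_P$ is equivariant. A homogeneous $P$ then has $\SO(2)$-weight $g+\deg_xP$, and the $j$th entry of its $\UU(g)$-weight is
\[
n/2+\deg_{z_{\bullet j}}P-\deg_{x_j}P .
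\]
Let $U\subset\mathcal H$ be a finite-dimensional subrepresentation. Let $\phi_f$ be a $\Qb$-valued Schwartz function on $V(\A_f)^g$; the Weil representation preserves such functions. With $\theta$ the usual theta series, define
\[
\Theta=\Theta^g_V(\phi_f):\quad P\longmapsto\pi^{g(n+2)/4}\,\theta(\phi_P\otimes\phi_f).
\]
This is a closed, slowly increasing $(0,g)$-form with values in $[U]$ on the product of the two Shimura varieties.

For a positive definite $V_+$ of even dimension $n$ and a pluriharmonic $P(z)$, we put instead $\Theta^g_{V_+}=\pi^{gn/4}\theta(P\otimes\phi_f)$. This is a holomorphic form of total weight $gn/2+\deg P$. Its Fourier coefficients lie in $\pi^{gn/4+(\deg P)/2}\Qb$, so it is rational by (N1).

Setting the appropriate $\tau_{jk}$ or $\zeta_\alpha$ equal to zero gives two restriction formulas. For factorizable $P$ and $\phi_f$,
\begin{align}
\Theta_V^{g'+g''}\big|_{\Sp_{2g'}\times\Sp_{2g''}\times\OO(V)}&=\Theta_V^{g'}\wedge\Theta_V^{g''},\label{eq:resW}\\
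\Theta_V^{g}\big|_{\Sp_{2g}\times\OO(V_+)\times\OO(V_-)}&=\Theta_{V_+}^{g}\wedge\Theta_{V_-}^{g}.\label{eq:resV}
\end{align}

\subsection{Main result on rationality}\label{sec:Pi}

Take $n=2g$, and let $i$, $r$ and $b_j$ be as in Section \ref{sec:Q}. Put $Z_{\beta j}=z_{\beta j}+\ii\,z_{g+\beta,j}$ for $\beta\le g$. Let $\Delta_j$ be the leading $j\times j$ minor of $Z$. Put $\mu_j=b_j+j-g$ for $j<g$, and $\mu_g=0$. Define
\[
P_i=x_g^{a_i}\prod_{j<g}\Delta_j^{\mu_j-\mu_{j+1}}.
\]
The coordinates $Z$ are isotropic, and no column contributes both a $z$ and an $x$. So $P_i\in\mathcal H$. It is a highest weight vector and generates $U_W\otimes U_V$. Here $U_W$ is as in \eqref{eq:UW}, and $U_V$ has highest weight $(\mu_1,\dots,\mu_g;\,a_i+g)$.

\begin{thm}[Rationality of theta lifts]\label{thm:theta}
Let $V$ be any rational quadratic space of signature $(2g,2)$. Let $\varphi\in H_c^{d-r}(\Sp_{2g},U_W^\dagger)$ be a rational class belonging to $\bar\sigma_i$. Then
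\[
\int_{[\Sp_{2g}]}\Theta_V^g(\phi_f)\wedge\varphi\ \in\ H^{i-1}(\OO(V),U_V)
\]
is rational.
\end{thm}

\subsubsection{Strategy}
We transpose the lift and restrict to $\{\ii\}^{i-1}\times\mathfrak H_r$ in the Siegel space $\mathfrak H_g$. Lemma \ref{lem:restrict} shows that nothing is lost. By \eqref{eq:resW}, the restricted kernel is a product of $i-1$ classes of degree one and a kernel whose lifts are holomorphic. These are treated in Lemmas \ref{lem:one} and \ref{lem:hol}.

\subsection{Genus one}

The singular primitive used below is of the kind introduced by Kudla; compare \cite{BF}.

\begin{lem}\label{lem:one}
Let $n\ge2$, and let $U$ be the space of harmonic polynomials in $z$ of degree $\mu\ge2$. The restriction of $\Theta_V^1$ to the point $\ii\in\mathfrak H_1$ is a rational class in degree one on the orthogonal Shimura variety.
\end{lem}
\begin{proof}
Let $\eta\in H_c^{n-1}(\OO(V),U^\dagger)$ be rational. Then $\int\Theta_V^1\wedge\eta$ is a holomorphic modular form of weight $\mu+n/2$. By (N1), (C1) and (C2), it suffices to show that its Fourier coefficients lie in $\pi^{\mu/2+n/4}\Qb$.

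The coefficient of $\zeta_\alpha$ in $\phi_P$ is the function $2^{(\mu-1)/2}(2t_\alpha P(t)-\partial_\alpha P(t))\phi_0$. Put
\[
\psi=-2^{(\mu-1)/2}P(t)u^{-1}\phi_0 .
\]
Direct differentiation shows that $A_\alpha\psi$ equals that coefficient wherever $u\neq0$.

Let $v\in V$ be nonzero with $(v,v)=2\nu$. Along its orbit, $\phi_0=\exp(-2\pi\nu-2|u|^2)$. The section $\psi_v(h)=\psi(h^{-1}v)$ of $[U]$ is smooth if $\nu\le0$. If $\nu>0$, it has a simple pole along the special divisor attached to $v^\perp$. Its residue is $\exp(-2\pi\nu)\pi^{(\mu-1)/2}$ times an $\SO(v^\perp)$-invariant section given by algebraic data. Such a section is rational. The vector $v=0$ does not contribute, since $\mu\ge2$.

Sum over the $v$ of norm $2\nu$, with weights given by $\phi_f$. The $L^1$-norms of this sum over unit balls have moderate growth, and $\eta$ is rapidly decreasing. So Stokes' theorem applies on the complete quotient. It converts $(2\pi\ii)^{-n}$ times the integral into a finite sum of integrals $(2\pi\ii)^{1-n}\int\eta\wedge\mathrm{Res}\,\psi_v$ over special divisors. By (C1) and (C2) for these divisors, the coefficient of $q^\nu$ lies in
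\[
\pi^{(n+2)/4+(\mu-1)/2}\,\Qb=\pi^{\mu/2+n/4}\,\Qb .\qedhere
\]
\end{proof}

\subsection{The negative definite plane}

\begin{lem}\label{lem:plane}
Let $V_-$ have signature $(0,2)$. Let $U$ be the space of polynomials of degree $m\ge0$ in $x_1,\dots,x_r$. Then the class of $\Theta^r_{V_-}$ is rational.
\end{lem}
\begin{proof}
Suppose first that $r=1$, and put $\ell=m+2$. Then $\Theta$ is $\pi^{1/2}\pi^{(\ell-1)/2}\bar f$, where $f$ is a binary theta series of weight $\ell$ with algebraic coefficients. The rational classes in the dual space are the $\pi^{\ell/2}h$, with $h$ a cusp form with algebraic coefficients. By the theorems of Shimura and Damerell \cite{Shi}, the Petersson product of $h$ and $f$, for the measure of mass one, lies in $\pi^{-1}(\Omega/\pi)^{2\ell-2}\Qb$. So the pairing lies in $(\Omega^2/\pi)^{\ell-1}\Qb$. The $\SO(2)$-weight is $\ell-1$, so this is rationality in the sense of (N2).

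For general $r$, Formula \eqref{eq:resW} shows that all translates of $\Theta$ have rational restriction to $\mathfrak H_1^r$. It remains to show that these restrictions are jointly injective on $H^r(\Sp_{2r},U)$.

Let $Y$ be the Siegel variety, and let $\varpi:\mathcal A\to Y$ be the $m$-fold fiber power of its universal abelian variety. The bundle $[U]$ is the $m$th symmetric power of the dual Hodge bundle, so it is a summand of $R^m\varpi_*\mathcal O$. Let $\overline{\mathcal A}$ be a smooth compactification. By \cite[VI.1]{FC}, $H^r$ of the canonical extension of $R^m\varpi_*\mathcal O$ is the part of $H^{r+m}(\overline{\mathcal A},\mathcal O)$ on which multiplication by $2$ acts as $2^m$. Hodge symmetry embeds its complex conjugate into
\[
H^0\bigl(Y,\ \Omega^r_Y\otimes\varpi_*\Omega^m_{\mathcal A/Y}\bigr),
\]
compatibly with pullback to products of modular curves.

Suppose that such a form pulls back to zero on all $\Sp_{2r}(\Q)$-translates of $\mathfrak H_1^r$. By continuity it does so on all real translates. At each point it therefore kills $w_1^2\wedge\dots\wedge w_r^2$ for every unitary basis $(w_j)$ of $\C^r$. By Zariski density, it does so for all $w_1,\dots,w_r$. Squares span the tangent space $\Sym^2\C^r$, so the form is zero.
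\end{proof}

\begin{lem}\label{lem:hol}
Let $V$ have signature $(n,2)$ with $n$ even. Let $h$ be a rational class in $H_c^{r(r+1)/2-r}$ of $\Sp_{2r}$, with coefficients Serre dual to those of $\Theta^r_V$. Then $\int\Theta_V^r\wedge h$ is a rational holomorphic form on $\OO(V)$.
\end{lem}
\begin{proof}
It is a closed form of degree zero and moderate growth. It suffices to check rationality on the Hecke orbit of the CM base point, which is dense. There it follows from \eqref{eq:resV}, Lemma \ref{lem:plane} and the rationality of $\Theta^r_{V_+}$.
\end{proof}

\subsection{Restriction of cuspidal classes}

Embed $H=\Sp_{2r}$ in the last $r$ coordinates. Let $U'_W\subset U_W$ be the $\UU(r)$-span of the highest weight vector.

\begin{lem}\label{lem:restrict}
Let $c\in H^r_!(\Sp_{2g},U_W)$ be nonzero. Then some $\Sp_{2g}(\A_f)$-translate of $c$ has nonzero restriction to $H^r(H,U_W')$.
\end{lem}
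\begin{proof}
By (C3), $c$ is given by a cusp form $\varphi$, the highest weight vector of the minimal $K$-type in a copy of $\sigma_{i,\infty}$. By \eqref{eq:Lambda}, its $\UU(r)$-span is the minimal $K$-type of the discrete series $\sigma'$ of $H(\R)$ with parameter
\[
(b_i+i-1,\ \dots,\ b_{g-1}+i-1,\ -(a_i-i+1)).
\]
Condition \ref{cond} implies that all entries exceed $r$ in absolute value. It also gives $a_i-a_{i+1}-2(i-1)>2r-1$ when $i<g$. So $\sigma'$ is integrable \cite{HS}. Let $\Psi$ be the diagonal matrix coefficient of its minimal highest weight vector.

Choose a prime $p$ such that $\varphi$ is fixed by $K_p=\Sp_{2g}(\Z_p)$, and let $\gamma\to\infty$ in $\Sp_{2g}(\Q_p)$. Write $\varphi_\gamma$ for the restriction of $\gamma\varphi$ to $[H]$. Apply equidistribution of Hecke points \cite{BS,COU} to the bounded function $\varphi(\cdot\,h)\overline{\varphi(\cdot)}$. With dominated convergence, this gives
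\[
\int_{K_p}\int_{H(\R)}\langle h\varphi_{\kappa\gamma},\varphi_{\kappa\gamma}\rangle_{[H]}\,\overline{\Psi(h)}\,dh\,d\kappa
\ \longrightarrow\ \int_{H(\R)}\langle h\varphi,\varphi\rangle\,\overline{\Psi(h)}\,dh .
\]
The limit is positive by \eqref{eq:pos}. So some $\varphi_{\kappa\gamma}$ has nonzero inner product with the minimal highest weight vector $\varphi'$ of a copy of $\sigma'$ in $L^2([H])$. This copy is cuspidal by Wallach's theorem, since $\sigma'$ is tempered.

The cocycle of $\varphi'$ is the projection of $\wedge^r\p_H^-\otimes U'_W$ onto the $K$-type generated by $B_{ig}\wedge\dots\wedge B_{gg}$ times the highest weight vector. The restricted cocycle sends that vector to $\varphi_{\kappa\gamma}$. Its pairing with the conjugate class of $\varphi'$ is therefore a nonzero multiple of $\langle\varphi_{\kappa\gamma},\varphi'\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
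Let $\eta\in H_c^{2g-i+1}(\OO(V),U_V^\dagger)$ be rational, and put
\[
c(\phi_f)=\int_{[\OO(V)]}\Theta_V^g(\phi_f)\wedge\eta\ \in\ H^r(\Sp_{2g},U_W).
\]
By (C2), we must show that $c(\phi_f)$ pairs algebraically with $\varphi$. The map $c$ is $\Sp_{2g}(\A_f)$-equivariant. Applying the projector of Lemma \ref{lem:proj} to $\phi_f$ does not change the pairing. So we may assume that $c(\phi_f)$ is cuspidal, and we show that it is rational.

The restriction maps of Lemma \ref{lem:restrict} are rational and jointly injective. It therefore suffices to show, for every $\Qb$-valued $\phi_f$, that the restriction of $c(\phi_f)$ to $\{\ii\}^{i-1}\times\mathfrak H_r$ pairs algebraically with every rational class $h$ in the dual space $H_c$.

The polynomials in $U'_W\otimes U_V$ are sums of products of the following form: for each $j<i$, a harmonic polynomial of degree $\mu_j\ge2$ in $z_{\bullet j}$, and one element of $\mathcal H$ in the last $r$ columns. By \eqref{eq:resW}, the pairing is thus a $\Qb$-linear combination of integrals
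\[
\int_{[\OO(V)]}\eta\wedge\bigwedge_{j<i}\Theta^1_V\big|_{\ii}\wedge\int_{[\Sp_{2r}]}\Theta_V^r\wedge h .
\]
These are algebraic by Lemmas \ref{lem:one} and \ref{lem:hol}, together with (C1) and (C2).
\end{proof}

\section{Proof of the period relations}\label{sec:periods}

\subsection{Choice of quadratic spaces}

At each prime $p$ there are two Witt towers with discriminant character $\chi_p$. The dimensions of first occurrence of $\sigma_p$ in them add up to $4g+4$ \cite{SZ}. So $\sigma_p$ lifts to at least one of the two spaces of dimension $2g+2$. At almost all $p$ it lifts to the unramified one.

At $p_0$ it lifts to no space of dimension at most $2g$, because its parameter does not contain $\chi_{p_0}$ \cite{AG}. Hence it lifts to both spaces of dimension $2g+2$. Adjusting the Hasse invariant at $p_0$, we obtain rational spaces $V$ and $V'$ of signatures $(2g,2)$ and $(2g+2,0)$, with character $\chi$, to which all $\sigma_p$ lift. By the obstruction at $p_0$ and the tower property, the global lifts of $\sigma_0,\dots,\sigma_g$ are cuspidal.

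\subsection{The inner product formula}

Write $\theta(\phi,\varphi)=\int\theta(\phi)\bar\varphi$. For either space, the Rallis formula \cite[\S11]{GQT} reads
\begin{equation}\label{eq:rallis}
\frac{\|\theta(\phi,\varphi)\|^2}{\|\varphi\|^2}
=\frac{L^S(1,\Pi\otimes\chi)}{L^S(g+1,\chi)\prod_{j=1}^g\zeta^S(2j)}\prod_{v\in S}\mathcal Z_v ,
\qquad
\mathcal Z_v=\int\langle\omega(h)\phi_v,\phi_v\rangle\frac{\overline{\langle h\varphi_v,\varphi_v\rangle}}{\|\varphi_v\|^2}\,dh .
\end{equation}
We give each $\Sp_{2g}(\Z_p)$ volume one. The measure at infinity is then a rational multiple of the Euler--Poincar\'e measure. The local integrals converge by temperedness.

At a finite place, $\mathcal Z_p$ is algebraic for algebraic data, being a value of a rational function over $\Qb$. It is nonzero for suitable such data, because the local lift is nonzero \cite[\S11]{GQT}. We fix such data. The denominator in \eqref{eq:rallis} is $\sim\pi^{(g+1)^2}$, and the numerator is nonzero by Jacquet--Shalika.

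At infinity we use vectors of the following kind. The vector $\varphi_\infty$ is of highest weight in the minimal $K$-type. The vector $\Phi\in\mathcal P$ is a product of leading minors $\Delta_j$ and a power of $x_g$, and it has the same $\UU(g)$-weight as $\varphi_\infty$. Proposition \ref{prop:arch} shows that then $\mathcal Z_\infty\sim1$. The normalizing factor of $\Theta$ is $\pi^{g(g+1)/2}$ for both $V$ and $V'$, and we obtain
\begin{equation}\label{eq:norm}
\bigl\|\pi^{g(g+1)/2}\,\theta(\Phi\otimes\phi_f,\varphi)\bigr\|^2\sim\mathcal L\,\|\varphi\|^2,\qquad \mathcal L=\pi^{-g-1}L(1,\Pi\otimes\chi).
\end{equation}

\begin{prop}\label{prop:rallis}
We have $Q_0\sim\mathcal L$. For $0\le i\le g$, the lift $\rho_i$ of $\sigma_i$ to $\OO(V)$ is nonzero. For $i\ge1$, it contains a nonzero rational class in $H^{i-1}_!(\OO(V),U_V)$ of Petersson norm $\sim Q_0/Q_i$.
\end{prop}
\begin{proof}
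For $\sigma_0$, and for either space, a suitable product of minors has weight $k$. So \eqref{eq:norm} shows that $\rho_0\ne0$.

Now take the space $V'$, and choose $\varphi\in\sigma_0$ so that $\bar\varphi$ gives a rational class in $H^d_c$. Then $\|\varphi\|^2\sim Q_0^{-1}$ by \eqref{eq:dual}. Since $\Theta_{V'}$ is rational, the normalized lift takes algebraic values on $\OO(V')(\A_f)$. Its norm is therefore algebraic, and \eqref{eq:norm} gives $Q_0\sim\mathcal L$.

Let $i\ge1$, and put $A'_\beta=A_\beta+\ii A_{g+\beta}$. We have
\[
\xi_j(A'_\beta)=Z_{\beta j},\qquad \xi_j(B_{kg})=\delta_{jk}x_g+\delta_{jg}x_k .
\]
The value of $\phi_{P_i}$ on $A'_1\wedge\dots\wedge A'_{i-1}\wedge B_{ig}\wedge\dots\wedge B_{gg}$ is thus $P_i$ times a block triangular determinant. It equals $2\Phi_i$, where
\[
\Phi_i=P_i\,\Delta_{i-1}\,x_g^{\,r},\qquad \Delta_0=1 .
\]
The Gaussian has weight $(g-1,\dots,g-1)$, so $\Phi_i$ has the weight $\Lambda$ of \eqref{eq:Lambda}. Hence \eqref{eq:norm} applies, and $\rho_i\ne0$. Its infinitesimal character is $(a_1,\dots,a_g,0)$ \cite{Prz}, which is the one attached to $U_V$.

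Choose $\varphi\in\sigma_i$ so that $\bar\varphi$ gives a rational class. By Theorem \ref{thm:theta}, its lift is a rational class. By Section \ref{sec:Q} and the computation above, one coefficient of the lifted cocycle is a nonzero algebraic multiple of $\pi^{g(g+1)/2}\theta(\Phi_i\otimes\phi_f,\varphi)$. By (C3) the class is nonzero, and its cocycle factors through a single $K$-type. Its norm is therefore $\sim\mathcal L\|\varphi\|^2\sim Q_0/Q_i$.
\end{proof}

\subsection{The standard motive}\label{sec:N}

By Howe duality, the $\rho_i$ are irreducible and pairwise distinct, and they have a common finite part $\rho_f$. Let $\mathbb V$ be the traceless tensor representation of $\OO(V)$ of highest weight $(a_1-g,\dots,a_g-1,0)$, twisted by $\det$. The Shimura variety of $\OO(V)$ inherits a model over $\Q$ from that of $\SO(V)$. Define
\[
N=\Hom_{\OO(V)(\A_f)}\bigl(\rho_f,\ H^{2g}_!(\mathrm{Sh}_{\OO(V)},\mathbb V)\bigr)(g).
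\]

\begin{proof}[Proof of Theorem \ref{thm:periods}]
The group $\SO(2g,2)$ has $g+1$ discrete series with our infinitesimal character, and each has two extensions to $\OO(2g,2)$. The parameter $(\Pi\otimes\chi)\boxplus1$ has summands of odd dimension. So the multiplicity formula \cite{CZ} shows that at most one of the two extensions occurs with $\rho_f$, and at most once. Hence $\rho_0,\dots,\rho_g$ are all the cuspidal representations with finite part $\rho_f$.

Let $i\ge1$. By Kostant's theorem, the term of degree $2g-i+1$ in the BGG complex of $\mathbb V$ has the highest weight of $U_V$. Its Hodge degree is $a_i+g$. We check that it equals $U_V$ also as a representation of $\OO(2g)$.

Let $\varepsilon$ be the reflection in the coordinate $v_{2g}$. It fixes $P_i$. Kostant's highest weight vector is a wedge of root vectors times an extremal vector of $\mathbb V$. The reflection interchanges two of the root vectors, and it acts on the extremal vector by $\det\varepsilon=-1$. So it fixes Kostant's vector too.

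Thus $\rho_i$ contributes to $N$ a line of type $(a_i,-a_i)$, whose graded image lies in $H^{i-1}_!(\OO(V),U_V)$, and a line of the opposite type. The representation $\rho_0$ gives the remaining discrete series. Its two constituents on the identity component are interchanged by $\varepsilon$, so it contributes one line, of type $(0,0)$.

The representation $\rho_f$ is self-dual, so Poincar\'e duality gives a nondegenerate pairing on $N$. It is symmetric because the rank is odd. The theorem now follows from Proposition \ref{prop:rallis} and Lemma \ref{lem:deligne}.
\end{proof}

Suppose that $F$ has level one. Then $\SO(V)$ can be taken quasi-split at all primes. By \cite{Zhu}, the Galois constituents of $N$ are among those attached to $(\Pi\otimes\chi)\boxplus1$. The $\ell$-adic representation of $\Pi$ is irreducible for a set of $\ell$ of positive density \cite{PT}. For these $\ell$, the realization of $N$ is that of $\Pi\otimes\chi$, which explains the name.

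In particular $F_\infty$ has trace $(-1)^g\chi(-1)=-1$ on $N$. So $1$ is critical, and
\begin{equation}\label{eq:N1}
c^+(N(1))\sim\pi^{g+1}c^\pm(N).
\end{equation}

\section{Proof of the main theorem about Deligne's conjecture}\label{sec:deligne}

In this section $g=3$, and $F$ has level one and algebraic Fourier coefficients $a(T)$. Then $|k|$ is even.

\subsection{Integral representation}

We need a vector-valued form of the algebraicity theorem of \cite{ERS}. As there, we use Pollack's integral \cite{Pol}.

\begin{prop}\label{prop:spin}
For $4\le m\le e$, we have $L(m,F,\Spin)\sim\pi^{4m}Q_0$.
\end{prop}

By \cite{BD} (see also \cite{Was}), we have $a(T)\ne0$ for some $T$ corresponding to a maximal order $\mathcal O$ in a definite quaternion algebra $B$. Let $G\supset\GSp_6$ be Pollack's group, and let $J=H_3(B)$. Let $A\in J$ be the rank one matrix with real part $T$, and put $f_{\mathcal O}=(0,0,A,0)$. The line through $f_{\mathcal O}$ has an open $\GSp_6$-orbit among rank one lines.

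Let $\varphi$ be a level one cusp form on $\mathrm{PGSp}_6$, with $T$th Fourier coefficient $\varphi_T$. Pollack unfolds its integral against $\zeta(2s)$ times a level one Siegel Eisenstein series of $G$ \cite[\S5 and Proposition 6.1]{Pol}. The result is the archimedean integral of the section against a series
\[
\mathcal D(h,s)=\sum_{\mathbf m}c(\mathbf m,s)\,\varphi_T(h\mathbf m).
\]
Here $\mathbf m$ runs over cosets in the finite adelic Siegel Levi subgroup. The coefficients are products of local factors and do not depend on $\varphi$.

\begin{lem}\label{lem:local}
For every level one cuspidal eigenform $\varphi$,
\[
\mathcal D(h,s)=\varphi_T(h)\,\frac{L(s-2,\varphi,\Spin)}{\zeta(2s-4)\,\zeta^{(D_B)}(2s-2)} .
\]
\end{lem}
\begin{proof}
For holomorphic forms of even scalar weight this is \cite[Theorem 4.1 and Proposition 6.2]{Pol}. We deduce a local identity at each prime $p$.

Expand the Euler factor in powers of $p^{-s}$, with coefficients in the Hecke algebra, and use the Iwasawa decomposition. For a fixed power of $p^{-s}$, the difference of the two sides becomes a finite sum $\sum c_{\mathbf m}\varphi_T(h\mathbf m)$. The sum is over cosets at $p$, modulo the center, whose transform $T_{\mathbf m}$ of $T$ is half-integral. The $c_{\mathbf m}$ depend only on $\mathcal O\otimes\Z_p$. It suffices to show that they vanish.

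Fourier coefficients at inequivalent matrices are linearly independent on scalar cusp forms of large weight. So the scalar case shows that the $c_{\mathbf m}$ sum to zero over each $\GL_3(\Z)$-class of $T_{\mathbf m}$. Two cosets give the same class only if they differ by an element of $\SO(T)(\Z[1/p])$.

If $p\mid D_B$, then $\SO(T)(\Q_p)$ preserves the lattice. So $c_{\mathbf m}$ is invariant under this group, and hence zero.

If $p\nmid D_B$, we may replace $\mathcal O$ by any maximal order of large prime discriminant $q$. A nontrivial element relating two of our finitely many cosets is represented by a nonscalar element of $\mathcal O$ of norm $p^a$ or $qp^a$, with $a$ bounded. In the second case its trace is divisible by $q$, and so is zero. By Eichler's formula for embedding numbers, only $O(q^{2/3})$ types of maximal orders contain such an element. The total number of types is $\gg q$. For any of the remaining types, the $T_{\mathbf m}$ are pairwise inequivalent, so all $c_{\mathbf m}$ vanish.
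\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spin}]
Put $\ell=2m+4>10$. Let $E$ be the holomorphic Eisenstein series of weight $\ell$ on $G$, with constant term $1$. It corresponds to $2s=\ell$. Its Fourier coefficients are algebraic \cite[\S4.2]{ERS}.

Let $\varrho$ be the representation of $\GL_3$ of highest weight $k$. The normal space to $\mathfrak H_3$ in the domain of $G$ is $\wedge^2\C^3\otimes\C^3$. Since $m\le e$, there is a partition $\lambda$ with $\lambda_3=e-m$ and
\[
k=(\ell+\lambda_1+\lambda_2,\ \ell+\lambda_1+\lambda_3,\ \ell+\lambda_2+\lambda_3).
\]
By Cauchy's formula, $\varrho\otimes\det^{-\ell}$ occurs $\dim\varrho$ times in the symmetric algebra of the normal space, in degree $j=|\lambda|$. The branching law for holomorphic discrete series \cite{JV} therefore gives a $(\dim\varrho)$-dimensional space of $\varrho$-valued homogeneous polynomials $R$ of degree $j$ on $J$ with the following property. The operator $R(\partial_Z)$, followed by restriction to $\mathfrak H_3$, is covariant from weight $\ell$ to weight $\varrho$. This space is defined over $\Qb$.

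The term of $E$ indexed by $f_{\mathcal O}$ is $\tr(A,Z)^{-\ell}$. The operator sends it to a nonzero rational multiple of $R(A)\tr(TZ)^{-\ell-j}$.

We claim that $R\mapsto R(A)$ is bijective. Suppose that $R(A)=0$. By covariance and the openness of the orbit, the operator kills the terms indexed by all real rank one vectors. These include $\mathrm{Nm}(Z+X)^{-\ell}$ for all $X\in J_\R$, where $\mathrm{Nm}$ is the cubic norm. The function $\mathrm{Nm}(Z)^{-\ell}$ is a multiple of the Laplace transform of a positive density on the positive cone. It follows that $R=0$, and the claim follows by counting dimensions.

Choose $R$ with $R(A)=a(T)$. Let $E_R$ be the resulting Siegel form. Its Fourier coefficients are finite sums \cite[\S4.3]{ERS} and lie in $\pi^j\Qb$. By Lemma \ref{lem:proj},
\begin{equation}\label{eq:FE}
\langle F,E_R\rangle\in\pi^j\langle F,F\rangle\Qb .
\end{equation}

On the other hand, unfolding and Lemma \ref{lem:local} give
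\[
\langle F,E_R\rangle\sim\frac{L(m,F,\Spin)}{\zeta(\ell)\zeta(\ell-2)\zeta(\ell-4)}\,I_\infty ,
\]
where, with $y=\tr(TY)$,
\[
I_\infty=\int_{Y>0}\int_\R\langle\varrho(Y)a(T),a(T)\rangle\,\frac{\exp\bigl(2\pi\ii(x+\ii y)\bigr)}{(x-\ii y)^{\ell+j}}\,\frac{dx\,dY}{\det(Y)^4}.
\]
The inner integral is $\pi^{\ell+j}\exp(-4\pi y)$ times a nonzero algebraic constant. The remaining integral is positive. It is obtained by differentiating Siegel's gamma integral, whose constant $\pi^{3/2}\Gamma(s)\Gamma(s-\frac12)\Gamma(s-1)$ is $\sim\pi^2$ at large integers $s$. By homogeneity it is $\sim\pi^{2}\pi^{6-|k|}$.

Thus $I_\infty\sim\pi^{\ell+j+8-|k|}$. The zeta values contribute $\pi^{3\ell-6}$ to the denominator, and $L(m,F,\Spin)\neq0$ by absolute convergence. Comparing with \eqref{eq:FE}, we find
\[
L(m,F,\Spin)\sim\pi^{2\ell-14+|k|}\langle F,F\rangle=\pi^{4m}\cdot\pi^{|k|-6}\langle F,F\rangle\sim\pi^{4m}Q_0 .\qedhere
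\]
\end{proof}

\subsection{The Spin motive}

Let $M$ be the part of $H^6_!$ of the level one Siegel sixfold on which the Hecke operators of $\Sp_6$ act as on $F$. The coefficient system has highest weight $(a_1-3,a_2-2,a_3-1)$, and we twist to weight zero. The $\ell$-adic realization of $M$ has $L$-function $L(s,F,\Spin)$ \cite{Tai}.

By Section \ref{sec:Q}, $M$ has rank $8$, with Hodge degrees $\frac12(\pm a_1\pm a_2\pm a_3)$. Poincar\'e duality gives a symmetric pairing on it. Since $e>0$, the four lines of positive degree come from $\sigma_0,\sigma_1,\sigma_2,\sigma_3$.

\begin{proof}[Proof of Theorem \ref{thm:deligne}]
Lemma \ref{lem:deligne} and Theorem \ref{thm:periods} give
\[
c^\pm(M)^2\sim Q_0Q_1Q_2Q_3,\qquad c^\pm(N)^2\sim\frac{Q_0^3}{Q_1Q_2Q_3}.
\]
Hence $c^\pm(M)c^\pm(N)\sim Q_0^2$.

We next extend Proposition \ref{prop:spin} to all critical points. By \cite{CG}, the Spin $L$-function is that of an isobaric sum of unitary self-dual cuspidal representations. Its infinitesimal character $\frac12(\pm a_1\pm a_2\pm a_3)$ is regular and has no zero entry. So each summand has even rank and is cohomological up to twist. None of the critical values vanishes, since none lies inside the critical strip.

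Apply the theorem of Harder--Raghuram on successive critical values \cite[Theorem 7.21]{HR} twice to each summand. The relative periods cancel, and we get
\[
L(m+2,F,\Spin)\sim\pi^8L(m,F,\Spin)
\]
whenever both points are critical. Since $e\ge5$, Proposition \ref{prop:spin} covers both parities. So $L(m,F,\Spin)\sim\pi^{4m}Q_0$ for all critical $m$.

Finally, $c^+(M(m))\sim\pi^{4m}c^\pm(M)$. Together with \eqref{eq:N1} and $L(1,\Pi\otimes\chi)\sim\pi^4Q_0$, this shows that both sides of the asserted relation are $\sim\pi^{4m+4}Q_0^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Statement (1) says that $c^+(M)\sim Q_0$, and statement (2) says that $c^+(N)\sim Q_0$. Since $c^+(M)c^+(N)\sim Q_0^2$, each is equivalent to (3).

In genus $2$ and level one we have $\sigma_2=\bar\sigma_1$. So $Q_1Q_2\sim1$ by \eqref{eq:dual}, and Theorem \ref{thm:periods} gives $c^\pm(N)\sim Q_0$. Now apply \eqref{eq:N1}.
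\end{proof}

\appendix
\section{The archimedean Rallis integral}\label{app}

\subsection{Positivity and algebraicity}

We keep the notation of \eqref{eq:rallis}, with $\Phi$ and $\varphi_\infty$ as described there.

\begin{prop}\label{prop:arch}
The integral $\mathcal Z_\infty$ is a positive algebraic number.
\end{prop}
\begin{proof}
Let $\alpha(h)\in\GL_g(\C)$ be the complex linear part of $h\in\Sp_{2g}(\R)$, and put $\Xi(h)=|\det\alpha(h)|^2\ge1$. The Weil representation is the tensor product of those for $V_+$ and $V_-$. The vector $\Phi$ is a product of two harmonic highest weight vectors. The compression of $h$ to a harmonic $K$-type for $V_+$ is the action of $(\alpha(h)^*)^{-1}$. For $V_-$ one has the complex conjugate formula.

For $h\in\exp\p_\R$, the matrix $\alpha(h)$ is positive definite. So the $K$-type generated by $\Phi$ is positive, and $\mathcal Z_\infty>0$ by \eqref{eq:pos}. The same formula shows that
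\[
\langle\omega(h)\Phi,\Phi\rangle=f(h)\,\Xi(h)^{-t_0},
\]
with $f$ a polynomial over $\Qb$ and $t_0$ an integer.

We use the spherical transform of $\Xi^{-t}$, computed in \cite{UU}. Normalize the spectral parameter so that the constant function has $\nu=(g,\dots,1)$. Then the transform is
\[
S(t,\nu)=C\prod_{j=1}^g\frac{\Gamma\bigl(t-\frac{g-\nu_j}2\bigr)\,\Gamma\bigl(t-\frac{g+\nu_j}2\bigr)}{\Gamma\bigl(t-\frac{j-1}2\bigr)^2}.
\]
Hua's integral shows that $C$ is algebraic for the Euler--Poincar\'e measure.

Let $I(\nu,\delta)$ be the principal series induced from the characters $|\cdot|^{\nu_j}\mathrm{sgn}^{\delta_j}$. Fix algebraic $K$-finite vectors $v,v'$ in the compact picture. For $\mathrm{Re}\,t\gg0$, put
\[
\mathcal I(t,\nu)=\int f(h)\,\Xi(h)^{-t}\,\langle I(\nu,\delta)(h)v,v'\rangle\,dh .
\]
Write $f$ as a matrix coefficient of an algebraic representation $Y$. Since $\Xi$ is bi-$K$-invariant, only the $K$-invariants of $I(\nu,\delta)\otimes Y$ contribute.

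For generic $\nu$, this tensor product is the sum of the $I(\nu+\beta,\delta+\beta)$ over the weights $\beta$ of $Y$. The projectors come from the center of the enveloping algebra, so they are rational in $\nu$ over $\Qb$. The spherical summands are those with $\beta\equiv\delta\pmod 2$. For these, $S(t,\nu+\beta)/S(t,\nu+\delta)$ is a rational function. Hence
\[
\mathcal I(t,\nu)=\mathcal R(t,\nu)\,S(t,\nu+\delta),\qquad \mathcal R\in\Qb(t,\nu).
\]

The conjugate of our discrete series is a subquotient, over $\Qb$, of some $I(\nu^0,\delta)$ with $\nu^0\in\Z^g$. So its coefficient in $\mathcal Z_\infty$ has the above form. For $\mathrm{Re}\,t\gg0$ and $\nu$ near $\nu^0$, the function $\mathcal I$ is holomorphic and $S$ is holomorphic and nonzero. Thus $\mathcal R$ specializes to an element of $\Qb(t)$. By analytic continuation and dominated convergence,
\[
\mathcal Z_\infty=\lim_{t\to t_0^+}\mathcal R(t,\nu^0)\,S(t,\nu^0+\delta).
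\]

Each pair of gamma factors with half-integral arguments contributes one power of $\pi$. So the leading Laurent coefficient of $S(t,\nu^0+\delta)$ at $t_0$ is $\sim\pi^{w-\lfloor g/2\rfloor}$, where $w$ is the number of $j$ with $\nu^0_j+\delta_j\not\equiv g\pmod2$.

The signs $(-1)^{\nu^0_j+\delta_j}$ define an involution in the dual group $\SO_{2g+1}$, and its conjugacy class is constant on blocks \cite{ABV}. A discrete series lies in the block of the finite-dimensional representation with the same infinitesimal character. For that representation, the signs are $(-1)^g,\dots,(-1)^1$. So $w=\lfloor g/2\rfloor$, and $\mathcal Z_\infty$ is algebraic.
\end{proof}

\end{document}
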